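\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}

\title{The optimal time step of energy plus maximum bound preserving\\ explicit Runge--Kutta methods for the Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strong stability preserving (SSP) theory provides explicit Runge--Kutta methods which keep both the maximum bound and the energy dissipation law of the Allen--Cahn equation. Such methods have order at most four, and their guaranteed time step grows only linearly with the number $s$ of stages. We show that neither limitation is intrinsic, and we determine the true one. For every order $p$, every space dimension $d$ and every $s\ge s_0(d,p)$, we construct an explicit $s$-stage Runge--Kutta method of order $p$ which, for central differences with mesh size $h$ and interface width $\eps$, preserves the maximum bound and dissipates the original energy whenever
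$\tau\le c(d,p)\min\{s^2h^2/\eps,\ sh,\ s\eps\}$.
The methods are ordinary Butcher tableaux, without splitting, cut-off, linear solves or matrix exponentials, and their error bounds are uniform in $s$. Conversely, on a grid with more than $2s$ points per direction, no consistent explicit $s$-stage method preserves the maximum bound with a step larger than half of this minimum.
\end{abstract}

\section{Introduction}

Strong stability preserving Runge--Kutta (SSP-RK) methods go back to Shu and Osher \cite{SO}. They are convex combinations of forward Euler steps, and so they inherit every convex bound which forward Euler satisfies. This generality is paid for by two barriers. An explicit SSP-RK method has order at most four, and with $s$ stages its guaranteed step is at most $s$ forward Euler steps \cite{Kraa,RS,GKS}.

In this work we ask what explicit Runge--Kutta methods can achieve for the Allen--Cahn equation
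\begin{equation}\label{AC}
u_t=\eps\Delta u+\frac1\eps f(u),\qquad f(u)=-F'(u)=u-u^3,\qquad F(u)=\frac14(1-u^2)^2,
\end{equation}
on a periodic box in $\mathbb R^d$. We take a uniform grid with mesh size $h$ and $N$ points in each direction, and denote the central difference Laplacian by $D$. The semi-discrete system and its energy are
\begin{equation}\label{semi}
u'=G(u):=\eps Du+\frac1\eps f(u),\qquad E(u)=-\frac\eps2u^TDu+\frac1\eps\sum_jF(u_j).
\end{equation}
Since $G=-\nabla E$, the energy does not increase. The system is also maximum bound preserving (MBP): the set $\|u\|_\infty\le1$ is invariant. An explicit $s$-stage RK method maps $u$ to $u^+$ by
\begin{equation}\label{RK}
v_0=u,\qquad v_i=u+\tau\sum_{j=0}^{i-1}a_{ij}G(v_j)\quad(1\le i\le s),\qquad u^+=v_s,
\end{equation}
with real numbers $a_{ij}$. We call it MBP at the step $\tau$ if $\|u\|_\infty\le1$ implies $\|u^+\|_\infty\le1$.

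Fu, Tang and Yang \cite{FTY} gave a criterion under which an SSP-RK method for \eqref{semi} is both MBP and energy dissipating, with examples of orders two, three and four. By the two barriers, this route cannot go beyond order four or beyond steps of size $s\min\{h^2/\eps,\eps\}$. Other approaches leave the class \eqref{RK}. Exponential integrators have both properties unconditionally up to order two \cite{DJLQ,FY}, and energy dissipation is known at order three \cite{FSY}. At higher orders the maximum bound has been enforced by a cut-off \cite{LYZ} or by a rescaling, the latter with energy dissipation for small steps \cite{QWZZ}.

Within the class \eqref{RK}, stabilized methods have linear stability intervals of length proportional to $s^2$; see \cite{HS,Abd,OS,SC}. The Legendre (RKL) and Gegenbauer (RKG) methods of orders one and two \cite{MBA,SSMA} were designed to be monotone as well, and Tan, Aslam and Bertozzi \cite{TAB1} proved this for the one-dimensional heat equation. The work closest to ours is their recent paper \cite{TAB2}. It combines these methods with Strang splitting for \eqref{AC}, and proves the MBP property in one dimension and the decay of a modified energy. It also reports that second-order RKL can fail to be monotone in two dimensions. Positivity beyond SSP theory for other special classes of semi-discretizations is studied in \cite{FKL}.

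Our main result, Theorem~\ref{thm:main}, determines the largest step of an energy plus maximum bound preserving method \eqref{RK}. For every order $p$ and dimension $d$, and for $s_0(d,p)\le s<N/2$, it equals
\begin{equation}\label{taustar}
\tau_*=\min\Big\{\frac{s^2h^2}{\eps},\ sh,\ s\eps\Big\}
\end{equation}
up to a factor depending only on $d$ and $p$. In particular there is no order barrier. When the interface is resolved, $h\le\eps$, the step can grow like $s^2$ until it reaches the reaction time scale $\eps$. The least number of evaluations of $G$ per unit time is then of order $1/h$, whereas SSP theory requires a number of order $\eps/h^2$.

The construction rests on two facts. First, the frequency torus of the grid embeds in a sphere, so that Schoenberg's theory \cite{Sch} makes Gegenbauer polynomials of the discrete Laplacian entrywise nonnegative in every dimension. Second, sufficiently smooth averages of these polynomials are stable \emph{entry by entry} when an arbitrary bounded potential is added to the Laplacian. This second fact, Theorem~\ref{thm:dom}, is the main estimate. It holds up to the edge of the stencil, where the entries are extremely small, and it takes the place of the convex combinations of SSP theory.

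Section~\ref{sec2} proves these two facts. Section~\ref{sec3} constructs the methods and shows that they are MBP, and Section~\ref{sec4} establishes the energy law. Section~\ref{sec5} contains the optimal time step and an error estimate. We close with some remarks.

\section{Interplay between Gegenbauer polynomials and the discrete Laplacian}\label{sec2}

Throughout, $m\ge m_0(d,p)$ is a large integer, which will be proportional to the number of stages. The letters $c,C$ denote positive constants which depend only on $d$, $p$ and on choices fixed in terms of $d$ and $p$. They never depend on $m,N,h,\eps$ or $\tau$. For matrices, $|A|$ and $A\le B$ are understood entrywise. We write $(a)_k=a(a+1)\cdots(a+k-1)$.

\subsection{Positivity in every dimension}

The Gegenbauer polynomials are defined by
\[
W^{-\lambda}=\sum_{n\ge0}C_n^\lambda(x)\zeta^n,\qquad W=W(\zeta,x)=1-2\zeta x+\zeta^2,
\]
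and $C_n^\lambda(1)=(2\lambda)_n/n!$. Let $2\lambda$ be a positive integer. Schoenberg's theorem \cite{Sch} states that, for a polynomial $P$, the kernel $P(e\cdot e')$ is positive semidefinite on the unit sphere of $\mathbb R^{2\lambda+2}$ if and only if $P$ is a nonnegative combination of the $C_n^\lambda$. We apply it to
\begin{equation}\label{X}
X=I+\nu h^2D,\qquad 0\le\nu\le\frac1{2d}.
\end{equation}

\begin{lemma}\label{lem:pos}
If $2\lambda\ge2d-1$ is an integer, then $C_n^\lambda(X)\ge0$ for all $n$.
\end{lemma}

\begin{proof}
The symbol of $X$ is $x(\xi)=1-2d\nu+2\nu\sum_i\cos\xi_i$. The unit vectors
\[
e(\xi)=\big(\sqrt{1-2d\nu},\ \sqrt{2\nu}\cos\xi_1,\ \sqrt{2\nu}\sin\xi_1,\ \dots,\ \sqrt{2\nu}\cos\xi_d,\ \sqrt{2\nu}\sin\xi_d\big)
\]
lie in $\mathbb R^{2d+1}\subset\mathbb R^{2\lambda+2}$ and satisfy $e(\xi)\cdot e(\xi')=x(\xi-\xi')$. Summing over the discrete frequencies, we find that the $(a,b)$ entry of $C_n^\lambda(X)$ is
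\[
N^{-2d}\sum_{\xi,\xi'}C_n^\lambda\big(e(\xi)\cdot e(\xi')\big)\,\mathrm e^{\mathrm i\xi\cdot(a-b)}\,\overline{\mathrm e^{\mathrm i\xi'\cdot(a-b)}}\ \ge0.\qedhere
\]
\end{proof}

\begin{remark}
The amplification matrices of the RKG methods of \cite{SSMA} are convex combinations of $I$ and $C_s^{3/2}(X)/C_s^{3/2}(1)$. By Lemma~\ref{lem:pos}, these methods are monotone for the two-dimensional periodic heat equation up to their usual stability limit $\nu=1/4$.

The same idea gives the Dirichlet monotonicity conjectured in \cite{SSMA} (see \cite[Section 4.1]{TAB2}) on one-dimensional grids with $N-1\ge s$ interior points. Restricting the kernel to a three-dimensional subsphere shows that $C_s^{3/2}(1-2\nu+2\nu x)$ is a nonnegative combination of $C_k^1(x)$, $k\le s$. By reflection, the $(a,b)$ entry of $C_k^1(\operatorname{tridiag}(\frac12,0,\frac12))$ is $\chi(a-b)-\chi(a+b)-\chi(2N-a-b)\ge0$, where $\chi$ is the indicator of $\{-k,-k+2,\dots,k\}$.
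\end{remark}

From now on $\lambda=d$ and $\Phi_n=C_n^d/C_n^d(1)$. Then $|\Phi_n|\le1$ on $[-1,1]$, and $\Phi_n(X)$ is nonnegative with unit row sums. We expand $P=\sum_n[P]_n\Phi_n$, and write $P\preceq Q$ if $[P]_n\le[Q]_n$ for all $n$. For polynomials, $P\preceq Q$ implies $P(X)\le Q(X)$. The linearization formula \cite[(18.18.22)]{DLMF} gives $\Phi_k\Phi_l\succeq0$, so inequalities between nonnegative expansions may be multiplied.

\begin{lemma}\label{lem:W}
Let $L\ge1$ be an integer.

(a) If $L\le d$, then
\[
[W^{-L}]_n=\zeta^n\sum_{l=0}^{d-L}c^L_{nl}(1-\zeta^2)^l,\qquad c\le\frac{c^L_{nl}}{(n+1)^{2L-1+l}}\le C .
\]

(b) If $L/(4m)\le\kappa\le1/2$, $\zeta=1-\kappa$ and $n<m$, then, with $C$ depending only on $d$,
\[
0\le[W^{-L}]_n\le\frac{C^L}{L!}\,\zeta^n(n+1)\,m^{2L-2}(m\kappa)^{d-L}.
\]
\end{lemma}

\begin{proof}
Gegenbauer's connection formula \cite[(18.18.16)]{DLMF} gives
\begin{align}
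[W^{-L}]_n&=C_n^d(1)(n+d)\,\zeta^n\sum_{k\ge0}\frac{(L-d)_k}{k!}\,\frac{(L)_{n+k}}{(d)_{n+k+1}}\,\zeta^{2k}\label{conn}\\
&=C_n^d(1)\frac{(L)_n}{(d)_n}\,\zeta^n\,{}_2F_1(L-d,n+L;n+d+1;\zeta^2).\nonumber
\end{align}
If $a=d-L\ge0$, the hypergeometric series terminates, and by \cite[(15.8.7)]{DLMF} it equals
\[
\frac{(a+1)_a}{(n+d+1)_a}\sum_{l=0}^a\frac{(-a)_l\,(n+L)_l}{(-2a)_l\,l!}(1-\zeta^2)^l .
\]
All coefficients here are positive. Moreover $C_n^d(1)$ is of exact order $(n+1)^{2d-1}$, and $(L)_n/(d)_n$ is of exact order $(n+1)^{-a}$. This proves (a). Since $m\kappa\ge1/4$, it also proves (b) for $L\le d$.

Let $L>d$. We have $n+L\le4m$ and $L/(4m)\le\kappa$, so
\[
\frac{(L)_{n+k}}{(d)_{n+k+1}}\le\frac{(d-1)!}{(L-1)!}(n+L+k)^{L-d-1}\le\frac{(d-1)!}{(L-1)!}(4m)^{L-d-1}\mathrm e^{k\kappa}.
\]
Insert this in \eqref{conn}. Then (b) follows from $\zeta^2\mathrm e^\kappa\le\zeta$, from $\sum_k(L-d)_k\zeta^k/k!=\kappa^{d-L}$, and from $C_n^d(1)(n+d)\le C(n+1)m^{2d-1}$.
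\end{proof}

\subsection{Smooth averages}

Let
\[
\omega(t)=\exp\big(-(1-t)^{-d}\big)\quad(t<1),\qquad\omega(t)=0\quad(t\ge1),\qquad\sigma=1+\frac1d .
\]
A \emph{bump} is a function $\omega(1+t_1-t)\,\omega(1+t-t_2)$ with $0<t_1<t_2<1$. It is positive exactly on $(t_1,t_2)$. A \emph{profile} is either $\omega$ or a bump. For a profile $g$ and a formal power series in $\zeta$ we put
\[
\Big\langle g,\sum_kA_k\zeta^k\Big\rangle=\sum_kg(k/m)A_k .
\]

\begin{lemma}\label{lem:prof}
Let $g$ be a profile. For each $0\le n<m$ there is $\kappa\in[\frac1{4m},\frac14]$ such that, for all integers $k\ge n$ and $l,i\ge0$,
\[
\big|\langle g,\zeta^k(1-\zeta^2)^l(1-\zeta)^{-i}\rangle\big|\le C^{l+1}\,\omega(n/m)\,\kappa^{-i}(1-\kappa)^{k-n}\Big(\kappa+\frac{l^\sigma}m\Big)^l .
\]
The constant depends only on $g$ and $d$.
\end{lemma}

\begin{proof}
It suffices to prove the bound with $i=0$ for the finite difference $\Delta_{kl}=\langle g,\zeta^k(1-\zeta)^l\rangle$. Indeed, expanding $(1+\zeta)^l(1-\zeta)^{-i}$ and summing against powers of $1-\kappa$ costs at most $2^l\kappa^{-i}$. Note that $|\Delta_{kl}|\le m^{-l}\sup_{t\ge k/m}|g^{(l)}(t)|$.

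Let $0\le t<1$, $\mu=(1-t)^{-d}$ and $l\ge1$. On the complex disc with center $t$ and radius $(1-t)l/(2l+2\mu)$, the function $(1-t')^{-d}$ differs from $\mu$ by at most $Cl$. Cauchy's estimate gives
\begin{equation}\label{cauchy}
|\omega^{(l)}(t)|\le C^l(l+\mu)^{\sigma l}\mathrm e^{-\mu},
\end{equation}
which also holds for $l=0$. Maximizing over $\mu$ and using the Leibniz rule, we get $|g^{(l)}|\le C^{l+1}l^{\sigma l}$ for every bump. For a bump we may therefore take $\kappa=1/(4m)$. This is because $\Delta_{kl}=0$ unless $k/m<t_2$, and in that case $\omega(n/m)\ge\omega(t_2)$ and $(1-\kappa)^{k-n}\ge3/4$.

For $g=\omega$, let $t_0=n/m$, $\mu_0=(1-t_0)^{-d}$, $A=\mu_0^\sigma/m$ and $\kappa=\min\{A,1\}/4$. For $t\ge t_0$, convexity gives $\mu-\mu_0\ge\mu_0^\sigma(t-t_0)$. Also $(l+\mu)^{\sigma l}\mathrm e^{-(\mu-\mu_0)/2}\le C^l(l+\mu_0)^{\sigma l}$. Hence \eqref{cauchy} yields
\[
|\Delta_{kl}|\le C^l\Big(A+\frac{l^\sigma}m\Big)^l\omega(t_0)\,\mathrm e^{-A(k-n)/2}.
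\]
As $\mathrm e^{-A/2}\le1-\kappa$, this is the claim when $A\le1$. When $A>1$ we use instead
$|\Delta_{kl}|\le2^l\omega(k/m)\le(8\kappa)^l\omega(t_0)\mathrm e^{-A(k-n)}$.
\end{proof}

We shall work with the following polynomials in $x$, where $0<\theta\le1$:
\[
K_g=m^{-2d}\sum_ng(n/m)\,C_n^d,\qquad
\Gamma_\theta=m^{-2}\sum_{n<\theta m}(n+1)\,\omega(n/m)\,\Phi_n .
\]
The $K_g$ are the building blocks of the methods, and the $\Gamma_\theta$ are their majorants. Note that $\|\Gamma_\theta(X)\|_\infty=\Gamma_\theta(1)\le1$. We also introduce a scaled variable and a divided difference,
\[
y=m^2(1-x),\qquad\partial P=\frac{P(1)-P}{y}.
\]
Since $K_g=m^{-2d}\langle g,W^{-d}\rangle$ and
\[
(1-\zeta)^{-2j}-W^{-j}=2\zeta(1-x)\sum_{j'=1}^j(1-\zeta)^{-2(j+1-j')}W^{-j'},
\]
induction on $k$ gives
\begin{equation}\label{rep}
\partial^kK_g=m^{-2d-2k}\sum_{j=1}^de_{kj}\big\langle g,\ \zeta^k(1-\zeta)^{-2(d+k-j)}W^{-j}\big\rangle .
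\end{equation}
Here the numbers $e_{kj}\ge0$ do not depend on $m$, and $e_{1j}=2$.

\begin{lemma}\label{lem:maj}
(a) $\Gamma_1\preceq C(K_\omega+\partial K_\omega)$.

(b) Fix an integer $q\ge1$ and let $\theta=1/(2q)$. Then $(1+\Gamma_\theta)^q\preceq C(1+\Gamma_1)$.
\end{lemma}

\begin{proof}
(a) Clearly $K_\omega\succeq0$, and $[K_\omega]_n\ge c[\Gamma_1]_n$ for $n\ge m/2$. By Lemma~\ref{lem:W}(a), each term of \eqref{rep} has a nonnegative expansion, because $(1-\zeta^2)^l(1-\zeta)^{-i}$ has nonnegative coefficients for $l\le i$. Keeping only $j=1$ and $l=0$, we get for $n\le m/2$
\[
[\partial K_\omega]_n\ge c\,m^{-2d-2}(n+1)\sum_{r\le m/8}\binom{r+2d-1}{r}\omega\Big(\frac{n+1+r}m\Big)\ge c\,m^{-2}(n+1).
\]

(b) Take $\zeta=1-q/(4m)$. Lemma~\ref{lem:W}(a) gives $\Gamma_\theta\preceq Cm^{-2}W^{-1}$. For $1\le r\le q$ and $n<m$, Lemma~\ref{lem:W}(b) then gives $[\Gamma_\theta^r]_n\le Cm^{-2}(n+1)$. The degree of $\Gamma_\theta^r$ is less than $m/2$, and $\omega\ge\omega(1/2)$ on $[0,1/2]$. Hence $\Gamma_\theta^r\preceq C\Gamma_1$.
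\end{proof}

\subsection{Perturbation by a potential}

In the next theorem $V$ need not commute with $X$, and no smoothness of its entries is assumed.

\begin{theorem}\label{thm:dom}
Fix $k\ge0$ and a profile $g$ which vanishes on $[\theta,\infty)$, and let $P=\partial^kK_g$. For every $X$ of the form \eqref{X} and every complex diagonal matrix $V$ with $\|V\|_\infty\le c$,
\[
|P(X)|\le C\,\Gamma_\theta(X),\qquad|P(X+m^{-2}V)-P(X)|\le C\|V\|_\infty\,\Gamma_\theta(X).
\]
In particular, taking $X=I$, we have $|P(1)|\le C$.
\end{theorem}

\begin{proof}
By \eqref{rep} it suffices to treat $P=m^{-2j-i}\langle g,\zeta^k(1-\zeta)^{-i}W^{-j}\rangle$ with fixed $1\le j\le d$ and $i\ge d-j$. Write $W_0=W(\zeta,X)$. As formal power series,
\[
W(\zeta,X+m^{-2}V)^{-1}=\sum_{r\ge0}(2\zeta m^{-2})^r\,W_0^{-1}(VW_0^{-1})^r .
\]
In the $j$th power, the part of degree $r$ in $V$ consists of at most $2^L$ products, where $L=r+j$. Each product has $r$ factors $V$ and $L$ factors $W_0^{-1}$.

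We expand every factor $W_0^{-1}$ by Lemma~\ref{lem:W}(a), apply $\langle g,\cdot\rangle$, and only then take absolute values. Since $\Phi_n(X)\ge0$ and $|V|\le\|V\|_\infty I$, the part of $P(X+m^{-2}V)$ of degree $r$ in $V$ is bounded entrywise by $2^L(2\|V\|_\infty)^rB_r(X)$, where
\begin{equation}\label{Br}
B_r=m^{-2L-i}\sum_{\substack{n_1,\dots,n_L\ge0\\0\le l_1,\dots,l_L<d}}
\big|\langle g,\zeta^{k+r+\bar n}(1-\zeta^2)^{l}(1-\zeta)^{-i}\rangle\big|\prod_{a=1}^Lc^1_{n_al_a}\Phi_{n_a},
\end{equation}
with $\bar n=\sum_an_a$ and $l=\sum_al_a\le dL$. The theorem follows by summing a geometric series, once we show that
\begin{equation}\label{claim}
B_r\preceq C^L\,\Gamma_\theta\qquad\text{with $C$ independent of $r$.}
\end{equation}

The nonzero terms of \eqref{Br} have $r+\bar n<\theta m$. Thus $\deg B_r<\theta m$, and we may assume $L\le2m$. Fix $n<\theta m$, take $\kappa$ from Lemma~\ref{lem:prof}, and put
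\[
\kappa'=\max\Big\{\kappa,\frac L{4m}\Big\}\le\frac12,\qquad\rho=1-\kappa'.
\]
Only terms with $n\le\bar n<m$ contribute to $[B_r]_n$. For these terms,
\[
(1-\kappa)^{\bar n-n}\le\mathrm e^{L/2}\rho^{\bar n-n},\qquad
\kappa+\frac{l^\sigma}m\le CL^{1/d}\kappa'\le CL^{1/d}(1-\rho^2).
\]
The first inequality is trivial if $\kappa'=\kappa$, and otherwise it follows from $\rho^{-m}\le\mathrm e^{2m\kappa'}=\mathrm e^{L/2}$. As $l\le dL$, Lemma~\ref{lem:prof} now bounds the absolute value in \eqref{Br} by
\[
C^LL^L\,\omega(n/m)\,\kappa^{-i}\rho^{\bar n-n}(1-\rho^2)^l .
\]
With this bound the sum factorizes. By Lemma~\ref{lem:W}(a), each of its $L$ factors is at most the absolutely convergent expansion of $W(\rho,\cdot)^{-1}$. Using Lemma~\ref{lem:W}(b) with $\kappa'$, and $L^L\le\mathrm e^LL!$, we obtain
\begin{align*}
[B_r]_n&\le C^LL^Lm^{-2L}(m\kappa)^{-i}\,\omega(n/m)\,\rho^{-n}\,[W(\rho,\cdot)^{-L}]_n\\
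&\le C^L(4m\kappa)^{-i}(4m\kappa')^{d-L}\,[\Gamma_\theta]_n .
\end{align*}
Finally $4m\kappa'\ge1$, $d-L\le i$ and $\kappa'\le L\kappa$. Hence $(4m\kappa)^{-i}(4m\kappa')^{d-L}\le L^i\le C^L$, which proves \eqref{claim}.
\end{proof}

\section{MBP-RK methods of arbitrary order}\label{sec3}

Fix any explicit RK method of order $p$, for instance an extrapolated Euler method. We call it the base method, and we assume nothing about the signs of its coefficients. Let it have $q$ stages, coefficients $a_{ij}$ and stability polynomial $P_0(w)=1+wP_1(w)$. We set $\theta=1/(2q)$.

\subsection{Construction of the methods}

We need a polynomial $R$, which will be the stability polynomial, and a polynomial $\Psi$, which will remove the stiffness from the stages of the base method.

\begin{lemma}\label{lem:RPsi}
There exist $\beta,\gamma>0$, bumps $b_0,\dots,b_p$, and bumps $\tilde b_1,\dots,\tilde b_p$ supported in $(0,\theta)$, all independent of $m$, with the following property. Let $z=\beta y$. For all large $m$ there are coefficients $0\le\gamma_i\le C$ and $|\alpha_i|\le C$ such that, as $z\to0$,
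\begin{align}
R&:=\gamma(1+K_\omega+\partial K_\omega)+\sum_{i=0}^p\gamma_iK_{b_i}=\mathrm e^{-z}+O(z^{p+1}),\label{R}\\
\Psi&:=\sum_{i=1}^p\alpha_i\,\partial K_{\tilde b_i}=1+O(z^p).\label{Psi}
\end{align}
\end{lemma}

\begin{proof}
Write $K_g=\sum_kM_k(g)(-y)^k$, so that $\partial K_g=\sum_kM_{k+1}(g)(-y)^k$. The $k$th derivative of $C_n^d$ at $1$ is $2^k(d)_k\binom{n+k+2d-1}{2k+2d-1}$. Convergence of Riemann sums therefore gives
\[
\lim_{m\to\infty}M_k(g)=c_k\int_0^1g(t)\,t^{2d-1}t^{2k}\,dt,\qquad c_k=\frac{2^k(d)_k}{k!\,(2d+2k-1)!}.
\]
The number $k!\,c_k\int_0^\infty t^{2d+2k}\mathrm e^{-t^2/2}dt$ does not depend on $k$. Gauss quadrature in the variable $t^2$ thus provides nodes $0<t_0<\dots<t_p$ and weights $w_i>0$ with $c_k\sum_iw_it_i^{2k}=1/k!$ for $k\le p$. Fix $\beta<t_p^{-2}$. Then
\begin{equation}\label{vander}
c_k\sum_{i=0}^pw_i(\sqrt\beta\,t_i)^{2k}=\frac{\beta^k}{k!},\qquad0\le k\le p,
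\end{equation}
is a nonsingular Vandermonde system with a positive solution $(w_i)$.

Take $b_i$ concentrated near $\sqrt\beta\,t_i\in(0,1)$. Condition \eqref{R} is a linear system for the unknowns $\gamma_i\int b_it^{2d-1}dt$. It is as close to \eqref{vander} as we wish if we first take the bumps narrow, then $\gamma$ small, and then $m$ large. Its solution is then positive and bounded.

Condition \eqref{Psi} reads $\sum_i\alpha_iM_k(\tilde b_i)=\delta_{k1}$ for $1\le k\le p$. For narrow bumps at distinct points of $(0,\theta)$, this is likewise a small perturbation of a nonsingular Vandermonde system.
\end{proof}

We define two more polynomials,
\begin{equation}\label{Theta}
\varphi=\frac{1-R}z=\frac{\partial R}\beta,\qquad
\Theta=\varphi-\Psi P_1(-z\Psi)=\frac{P_0(-z\Psi)-R}{z}.
\end{equation}
Since $P_0(w)=\mathrm e^w+O(w^{p+1})$, Lemma~\ref{lem:RPsi} gives $\Theta=O(z^p)$. Also $\deg(z\Psi)<\theta m$ and $\deg\Theta<m$.

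Given $u$, let $\eta=\tau/\eps$, $Z=-\tau G'(u)$ and
\[
H=I-\frac{Z}{\beta m^2}=X+m^{-2}V,\qquad X=I+\frac{\tau\eps}{\beta m^2}D,\qquad V=\frac\eta\beta\diag f'(u).
\]
We write $\hat P=P(H)$, so that $\hat z=Z$. One step of the scheme is
\begin{equation}\label{scheme}
v_0=u,\qquad v_i=u+\tau\sum_{j<i}a_{ij}\hat\Psi G(v_j)\quad(1\le i\le q),\qquad u^+=v_q+\tau\hat\Theta G(u).
\end{equation}
Multiplying the vector field by an operator $I+O(\tau^p)$ is the idea of the TASE methods of Bassenne, Fu and Mani \cite{BFM}, where the operator is rational. Here it is a polynomial. The last term in \eqref{scheme} changes the stability polynomial to $R$ without changing the order.

\begin{proposition}\label{prop:RK}
There is an explicit RK method of the form \eqref{RK}, of order $p$ and with at most $5m$ stages, which coincides with \eqref{scheme} on the system \eqref{semi}. Its tableau depends only on $d$, $p$ and $m$.
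\end{proposition}

\begin{proof}
For an arbitrary vector field $G$, define
\[
\mathcal Z(w)=-\tau\Big(G(u+w)-\frac12G(u)-\frac13G(u-w)-\frac16G(u+2w)\Big).
\]
This difference formula is exact for cubic polynomials. Hence $\mathcal Z(w)=Zw$ for \eqref{semi}. Expand $\Psi$ and $\Theta$ in powers of $z$, and in \eqref{scheme} replace each $Z^lw$, $w=\tau G(v_j)$, by the iterate $\mathcal Z^l(w)$.

Every argument of $G$ is now $u$ plus a fixed linear combination of earlier values of $\tau G$. So we have a method of the form \eqref{RK}. Its number of stages is at most $q+3q\deg\Psi+3\deg\Theta\le q+9m/2\le5m$.

For any smooth $G$ we have $\mathcal Z(w)=O(\tau\|w\|)$, and hence $\mathcal Z^l(\tau G(v_j))=O(\tau^{l+1})$. The polynomials $\Psi-1$ and $\Theta$ contain only powers $z^l$ with $l\ge p$. Therefore $u^+$ differs from the result of the base method by $O(\tau^{p+1})$.
\end{proof}

\subsection{The maximum bound}

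We impose the step restriction
\begin{equation}\label{cfl}
0<\tau\le\min\Big\{\frac{\beta m^2h^2}{4d\,\eps},\ \eta_0\,\eps\Big\},
\end{equation}
where $\eta_0=\eta_0(d,p)\le\min\{\beta,1\}/2$ will be decreased finitely many times. Then $X$ has the form \eqref{X} with $\nu\le1/(4d)$.

For later use we allow $u$ to be complex with $\|u\|_\infty\le2$, so that $\|V\|_\infty\le C\eta$. Since $z\,\partial K_g=\beta(K_g(1)-K_g)$, Theorem~\ref{thm:dom} gives
\begin{equation}\label{b1}
|\hat\Psi|+|Z\hat\Psi|\le C\big(I+\Gamma_\theta(X)\big),\qquad|\hat\varphi|\le C\Gamma_1(X),\qquad|\hat R-R(X)|\le C\eta\,\Gamma_1(X).
\end{equation}
On the other hand, \eqref{R} and Lemma~\ref{lem:maj} give
\begin{equation}\label{b2}
1+\Gamma_1\preceq CR,\qquad(1+\Gamma_\theta)^q\preceq CR .
\end{equation}
We shall also use the following identity, valid for every vector $e$, in which products of vectors are componentwise:
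\begin{equation}\label{secant}
\tau G(v_j)=\tau G(e)+(-Z+Q_j)(v_j-e),\qquad Q_j=\eta\diag(3u^2-v_j^2-v_je-e^2).
\end{equation}

\begin{theorem}\label{thm:MBP}
Under the restriction \eqref{cfl}, the scheme \eqref{scheme} is MBP.
\end{theorem}

\begin{proof}
Let $e$ be one of the constant vectors $\pm\mathbf 1$, so that $G(e)=0$. Put $w_i=v_i-e$. By \eqref{secant},
\[
w_i=w_0+\sum_{j<i}a_{ij}(-Z\hat\Psi+\hat\Psi Q_j)w_j,\qquad u^+-e=w_q+\hat\Theta(-Z+Q_0)w_0 .
\]
By \eqref{b1}, the matrices $\hat\Psi$ and $Z\hat\Psi$ are bounded in the maximum norm. Induction on $i\le q$ gives
\begin{equation}\label{stages}
\|v_i\|_\infty\le C,\qquad|Q_i|\le C\eta I .
\end{equation}
Eliminating the stages, we find $u^+-e=\mathcal M(u-e)$ with a matrix $\mathcal M$. By \eqref{Theta}, the terms of $\mathcal M$ which contain no $Q_j$ add up to $P_0(-Z\hat\Psi)-Z\hat\Theta=\hat R$.

The remaining terms are $\hat\varphi Q_0$ and a fixed linear combination of products of at most $q$ factors. Each factor is $Z\hat\Psi$ or $\hat\Psi Q_j$, and each product has a factor of the second kind. By \eqref{b1}, \eqref{stages} and \eqref{b2},
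\begin{equation}\label{key}
|\mathcal M-R(X)|\le C\eta\Big(\Gamma_1(X)+\big(I+\Gamma_\theta(X)\big)^q\Big)\le C\eta\,R(X).
\end{equation}
For real $u$ and $C\eta_0\le1$, this implies $\mathcal M\ge0$. With $e=\mathbf 1$ we see that $u\le\mathbf 1$ implies $u^+\le\mathbf 1$. With $e=-\mathbf 1$ we see that $u\ge-\mathbf 1$ implies $u^+\ge-\mathbf 1$.
\end{proof}

\section{Dissipation of the original energy}\label{sec4}

We first show that $R$ damps all frequencies, uniformly in $m$.

\begin{lemma}\label{lem:coer}
If $x\ge-1$ and $z=\beta m^2(1-x)\ge-1/2$, then $\varphi(x)(1+R(x))\ge c/(1+z)$.
\end{lemma}

\begin{proof}
Each $\Phi_n$ is nondecreasing and convex on $[1,\infty)$, and $R\succeq0$. For $x\ge1$ we thus have $R\ge1$ and $\varphi\ge\varphi(1)=1$, which suffices.

Let $x=\cos\alpha$ with $0<\alpha\le\pi$. Since $R-\gamma\succeq0$ and $R(1)=1$, we have $1+R(x)\ge2\gamma$. Next, by \cite[(18.5.11)]{DLMF},
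\[
\Phi_n(\cos\alpha)=\frac1{C_n^d(1)}\sum_{k=0}^n\frac{(d)_k(d)_{n-k}}{k!\,(n-k)!}\cos(n-2k)\alpha ,
\]
which is a convex combination of cosines. If $m/4\le n\le m/2$, $0\le l\le m/8$ and $l\equiv n\pmod 2$, then $\cos l\alpha$ has weight at least $c/m$. For these $n$ we also have $[R]_n\ge c/m$ by \eqref{b2}. With $M=\lfloor m/8\rfloor$, it follows that
\[
1-R(x)=\sum_n[R]_n\big(1-\Phi_n(x)\big)\ge\frac cm\sum_{l=1}^M(1-\cos l\alpha)\ge c\min\{1,m^2\alpha^2\}.
\]
In the last step we used $1-\cos l\alpha\ge2l^2\alpha^2/\pi^2$ if $M\alpha\le\pi$, and $\sum_{l=1}^M\cos l\alpha\le\pi/(2\alpha)<M/2$ otherwise. As $z\le\beta m^2\alpha^2/2$, we get $\varphi=(1-R)/z\ge c/(1+z)$.
\end{proof}

\begin{theorem}\label{thm:energy}
If $\|u\|_\infty\le1$ and \eqref{cfl} holds, then the scheme \eqref{scheme} satisfies
\begin{equation}\label{law}
E(u^+)\le E(u)-\frac c\tau\|u^+-u\|_2^2 .
\end{equation}
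\end{theorem}

\begin{proof}
The matrices $H$ and $Z$ are symmetric. The spectrum of $X$ lies in $[0,1]$, and $-2\le f'(u)\le1$. Hence the eigenvalues of $H$ satisfy the assumptions of Lemma~\ref{lem:coer}, and the eigenvalues of $B=I+Z$ are at least $1/2$. For symmetric matrices $\|\cdot\|_2\le\|\cdot\|_\infty$. Therefore \eqref{b1} and $Z\hat\varphi=I-\hat R$ give
\begin{equation}\label{b3}
\|\hat\Psi\|_2+\|B\hat\Psi\|_2+\|B\hat\varphi\|_2+\|\hat R\|_2\le C .
\end{equation}

Let $\mathbf g=\tau G(u)$, $\delta_i=v_i-u$ and $\delta=u^+-u$. We now use \eqref{secant} with $e=u$. Since the $v_j$ are bounded, again $\|Q_j\|_2\le C\eta$, and
\[
\delta_0=0,\qquad\delta_i=\sum_{j<i}a_{ij}\big(\hat\Psi\mathbf g+(-Z\hat\Psi+\hat\Psi Q_j)\delta_j\big).
\]
The terms of $\delta_q$ without any $Q_j$ add up to $\hat\Psi P_1(-Z\hat\Psi)\mathbf g$. Because $Z$ commutes with $\hat\Psi$, every other term begins with $\hat\Psi$ and ends with $\hat\Psi\mathbf g$, with bounded factors and at least one $Q_j$ in between. By \eqref{Theta},
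\[
\delta=\hat\varphi\,\mathbf g+\mathbf r,\qquad\mathbf r=\hat\Psi A\hat\Psi\mathbf g,\qquad\|A\|_2\le C\eta .
\]
Put $a=\|B^{-1/2}\mathbf g\|_2$. From \eqref{b3} we obtain
\[
\|B^{1/2}\mathbf r\|_2\le C\eta a,\qquad\|B^{-1/2}\hat R\mathbf g\|_2\le Ca,\qquad\|\delta\|_2\le Ca .
\]

By Theorem~\ref{thm:MBP}, the segment from $u$ to $u^+$ lies in the set $\|\cdot\|_\infty\le1$. On this segment the Hessian of $\tau E$ differs from $Z$ by at most $3\eta$ in norm. Taylor's formula, the identity $Z\hat\varphi=I-\hat R$ and Lemma~\ref{lem:coer} give
\begin{align*}
\tau\big(E(u^+)-E(u)\big)&\le-\mathbf g^T\delta+\tfrac12\delta^TZ\delta+\tfrac32\eta\|\delta\|_2^2\\
&=-\tfrac12\mathbf g^T\hat\varphi(I+\hat R)\mathbf g-\mathbf r^T\hat R\mathbf g+\tfrac12\mathbf r^TZ\mathbf r+\tfrac32\eta\|\delta\|_2^2\\
&\le-(c-C\eta)a^2 .
\end{align*}
For small $\eta_0$ this proves \eqref{law}, since $\|\delta\|_2\le Ca$.
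\end{proof}

\section{Optimal energy plus MBP RK methods}\label{sec5}

\subsection{The optimal time step}

\begin{theorem}\label{thm:main}
For all integers $d,p\ge1$ there are $s_0$ and $c>0$, depending only on $d$ and $p$, such that the following holds for all $h,\eps>0$, with $\tau_*$ given by \eqref{taustar}.

(a) For every $s\ge s_0$ there is an explicit RK method of order $p$ with at most $s$ stages such that, for all $N$, all $0<\tau\le c\,\tau_*$ and all $\|u\|_\infty\le1$,
\[
\|u^+\|_\infty\le1,\qquad E(u^+)\le E(u)-\frac c\tau\|u^+-u\|_2^2 .
\]
Its tableau depends only on $d,p,s$ and $\min\{s,\lceil\eps/h\rceil\}$.

(b) Let $s\ge1$ and $N>2s$. If an explicit RK method of order at least one with at most $s$ stages is MBP at the step $\tau$, then $\tau\le\tau_*/2$.
\end{theorem}

\begin{proof}
(a) Let $s_0=5m_0$ and
\[
s'=\min\big\{s,\max\{s_0,\lceil\eps/h\rceil\}\big\},\qquad m=\lfloor s'/5\rfloor,\qquad k=\lfloor s/s'\rfloor\ge\frac s{2s'} .
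\]
Take $k$ steps of size $\tau/k$ with the method of Proposition~\ref{prop:RK}. This is an explicit RK method of order $p$ with at most $s$ stages. By Theorems~\ref{thm:MBP} and~\ref{thm:energy} and the Cauchy--Schwarz inequality, it has both properties when
\[
\tau\le c\,k\min\{s'^2h^2/\eps,\ \eps\}.
\]
Since $s'\le s_0\max\{1,\eps/h\}$, we have $k\eps\ge s\min\{h,\eps\}/(2s_0)$. If $s'=s$, then $ks'^2h^2/\eps=s^2h^2/\eps$. Otherwise $s'\ge\eps/h$, and the minimum above equals $\eps$. In both cases the admissible range contains $(0,c\,\tau_*]$, with a smaller $c$.

(b) Let $P$ be the stability polynomial of the method, so that $\deg P\le s$ and $P(0)=P'(0)=1$. Define $k_j=k_{-j}$ by
\begin{equation}\label{laurent}
P\Big(\frac{2\tau\eps}{h^2}(\cosh\xi-1)-\frac{2\tau}\eps\Big)=\sum_{|j|\le s}k_j\cosh j\xi .
\end{equation}
Apply the method to $u=\mathbf 1-\alpha w$, where $w\ge0$ depends only on the first coordinate and $\alpha\downarrow0$. Then
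\[
u^+=\mathbf 1-\alpha P\big(\tau\eps D-2\tau\eps^{-1}I\big)w+O(\alpha^2).
\]
On such $w$ the matrix acts as convolution with $(k_j)$. As $N>2s$, the indices $|j|\le s$ are distinct modulo $N$. The MBP property therefore forces $k_j\ge0$ for all $j$.

Choose $\xi>0$ with $\cosh\xi=1+h^2/\eps^2$, so that the argument of $P$ in \eqref{laurent} vanishes. Evaluating \eqref{laurent} and its derivative at this point gives $\sum_jk_j\cosh j\xi=1$ and
\[
\frac{2\tau\eps}{h^2}\sinh\xi=\sum_jk_j\,j\sinh j\xi\le s\tanh s\xi\le\min\{s,\ s^2\sinh\xi\}.
\]
Since $\sinh\xi\ge\max\{h/\eps,\ h^2/\eps^2\}$, we conclude that $\tau\le\tau_*/2$.
\end{proof}

\begin{remark}
Part (b) does not use the energy. Thus energy dissipation and arbitrarily high order together cost only a constant factor over the best first-order MBP method. For $s=1$, part (b) also shows that the bound $4h^2/\eps$ printed in \cite[Section 3.1]{FTY} should read $h^2/(4\eps)$, which is what the proof there gives.
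\end{remark}

\subsection{An error estimate uniform in the number of stages}

The number of stages grows as the mesh is refined, so the classical order alone does not guarantee accuracy. The next result shows that no order is lost. It applies to the methods of Theorem~\ref{thm:main}(a), since they consist of steps of \eqref{scheme}.

\begin{theorem}
Let $U$ be a smooth periodic solution of \eqref{AC} on $[0,T]$ with $|U|\le1$. Let $u^n$ be computed by \eqref{scheme} from the grid values of $U(0)$, under the restriction \eqref{cfl}. Then
\[
\max_{n\tau\le T}\|u^n-U(n\tau)\|_\infty\le C_*(\tau^p+h^2),
\]
where $C_*$ depends on $d,p,\eps,T$ and $U$, but not on $m$, $h$ or $\tau$.
\end{theorem}

\begin{proof}
Write $u^+=S(u)$. By \eqref{key}, the polynomial map $u\mapsto S(u)-\mathbf 1-R(X)(u-\mathbf 1)$ is bounded by $C\eta$ on the complex ball $\|u\|_\infty\le2$. By Cauchy's estimate, its derivative is bounded by $C\eta$ on the unit ball. Since $\|R(X)\|_\infty=1$,
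\begin{equation}\label{lip}
\|S(u)-S(\tilde u)\|_\infty\le(1+C\tau/\eps)\|u-\tilde u\|_\infty\qquad\text{if }\|u\|_\infty,\|\tilde u\|_\infty\le1 .
\end{equation}

In the rest of the proof, $O(\cdot)$ refers to the maximum norm, with constants of the same type as $C_*$. Let $u=U(t)$ on the grid, and let $\bar v_i$ be the stages of the base method applied directly to \eqref{semi}. They are polynomials in $\tau$, whose coefficients are obtained from $u$ by a fixed number of sums, products and applications of $D$. These coefficients are grid values of functions whose derivatives are bounded uniformly in $h$, and they change by $O(h^2)$ when $D$ is replaced by $\Delta$. Together with the order conditions of the base method, this gives
\[
\bar v_q=U(t+\tau)+O(\tau^{p+1}+\tau h^2),\qquad\bar v_j=O(1),\qquad Z^pG(\bar v_j)=O(\tau^p).
\]

Since $\Psi-1$ and $\Theta$ are $O(z^p)$, we have $\Psi-1=(-z/\beta)^p\partial^p\Psi$ and $\Theta=(-z/\beta)^p\partial^p\Theta$. By Theorem~\ref{thm:dom} and the rule $\partial(PQ)=P(1)\,\partial Q+Q\,\partial P$, the matrices $(\partial^p\Psi)(H)$ and $(\partial^p\Theta)(H)$ are bounded in the maximum norm. Hence $\tau(\hat\Psi-I)G(\bar v_j)$ and $\tau\hat\Theta G(u)$ are $O(\tau^{p+1})$. Now \eqref{secant} with $e=\bar v_j$ gives
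\[
v_i-\bar v_i=\sum_{j<i}a_{ij}(-Z\hat\Psi+\hat\Psi Q_j)(v_j-\bar v_j)+O(\tau^{p+1}).
\]
By \eqref{b1} and induction, $v_i-\bar v_i=O(\tau^{p+1})$. Thus $S(U(t))=U(t+\tau)+O(\tau^{p+1}+\tau h^2)$. Theorem~\ref{thm:MBP}, \eqref{lip} and the discrete Gronwall inequality finish the proof.
\end{proof}

\section{Concluding remarks}

For the Allen--Cahn equation, explicit RK methods of every order can preserve both the maximum bound and the original energy law, and their optimal step is \eqref{taustar} up to a constant. Theorem~\ref{thm:main}(a) extends by even reflection to homogeneous Neumann conditions on a cell-centered grid. For real data, the proofs of Theorems~\ref{thm:MBP} and~\ref{thm:energy} need only $f\in C^1(\mathbb R)$ and $f(\pm1)=0$, with difference quotients of $f$ in \eqref{secant} and constants depending on $f$. The cubic form of $f$ is what allowed us to write \eqref{scheme} exactly as a Butcher tableau.

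We have not optimized the constants $c$ and $s_0$ or studied the propagation of round-off errors, and both would matter in an implementation. The bound and the energy law are proved for the step values, and the internal stages may leave $[-1,1]$. Finally, Lemma~\ref{lem:pos} uses translation invariance. We do not know whether quadratic growth of the step is compatible with the maximum bound for variable coefficients or on unstructured meshes.

\end{document}
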